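# Multiparameter oscillatory singular integrals: endpoint bounds on the product Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_P$ be convolution with $e^{iP(y)}/(y_1\cdots y_n)$, where $P$ is a real polynomial. Bakas, Latorre, Rincón Martínez and Wright determined, for $n=2$, when $S_P$ is bounded on rectangular atoms uniformly in the coefficients of $P$. They left the product Hardy space open. We characterise uniform boundedness on product $H^1$ for every $n$. We also compute the product $H^1$ norm of an individual $S_P$, up to constants depending on $n$ and the degree, when $n=2$ or $P$ satisfies the Ricci–Stein parity condition. Finally we show, for every $P$ and $n$, that $S_P$ is bounded on product $H^1$ as soon as it is bounded on rectangular atoms.

## 1. Introduction

Oscillatory singular integrals appear when one takes a partial Fourier transform of a singular Radon transform. The dual variable enters the coefficients of the phase, so one wants estimates independent of them. For one parameter kernels and polynomial phases, such estimates hold on $L^p$ [RS1], from $L^1$ to weak $L^1$ [CC], and, in the absence of linear terms, on $H^1$ [HP]. The optimal $H^1$ bound with linear terms is in [ACP].

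We study the multiparameter operator
$$S_Pf(x)=\mathrm{p.v.}\int_{\mathbb R^n}f(x-y)e^{iP(y)}\mathcal K(y)\,dy,\qquad \mathcal K(y)=\frac1{y_1\cdots y_n},$$
where $P=\sum c_\alpha y^\alpha$ is real, has degree at most $d$, and $P(0)=0$. Put $\Delta_P=\{\alpha:c_\alpha\ne0\}$ and $\mathcal V_\Delta=\{P:\Delta_P\subset\Delta\}$. Ricci and Stein [RS2] showed that $S_P$ is bounded on $L^2$ uniformly over $\mathcal V_\Delta$ exactly when
$$\text{every }\alpha\in\Delta\text{ has at most one odd entry.}\tag{1.1}$$
For the more delicate non-uniform $L^2$ theory, see [CWW1], [CWW2], [K].

There are two Hardy spaces at the endpoint. A *rectangular atom* is a function $a_R$, supported in an axis-parallel rectangle $R$, with $\|a_R\|_2\le|R|^{-1/2}$ and mean zero in each variable. We put $\|T\|_{\rm rect}=\sup\|Ta_R\|_1$. The *product Hardy space* $H^1=H^1_{\rm prod}(\mathbb R^n)$ of [GS], [CF1] has norm $\sum_{J\subset\{1,\dots,n\}}\|H_Jf\|_1$, where $H_J$ is the product of the Hilbert transforms in the variables $x_j$, $j\in J$. We write $\|T\|_{\rm prod}$ for the $H^1\to H^1$ norm, computed on the dense class of compactly supported functions in $H^1\cap L^2$. Then
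$$\|T\|_{\rm rect}\lesssim\|T\|_{H^1\to L^1}\le\|T\|_{\rm prod},$$
but rectangular atoms do not generate $H^1$ [Ca].

Bakas, Latorre, Rincón Martínez and Wright [BLRW] asked for which $\Delta$ the estimate
$$\int_{\mathbb R^n\setminus\gamma R}|S_Pa_R|\le C_\gamma\qquad(\gamma\ge2)\tag{1.2}$$
holds uniformly over $\mathcal V_\Delta$. They answered this for $n=2$, and deduced when $\|S_P\|_{\rm rect}$ is uniformly bounded in that case. They also showed that $C_\gamma$ need not decay like a power of $\gamma$. The criterion of R. Fefferman [F2] is therefore unavailable, and they left bounds on $H^1_{\rm prod}$ open. The later work [Ch] on Fourier integral operators is likewise confined to rectangular atoms.

We settle both the product space problem and the higher dimensional problem. For $B\subset\Delta$, possibly empty, let $\operatorname{supp}B$ be the set of $j$ such that $\beta_j\ge1$ for some $\beta\in B$. If $\alpha\in\Delta$ and
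$$\sum_{j\notin\operatorname{supp}B}\alpha_j=1,$$
we call $(\alpha,B)$ a *linear pair*. Thus $y^\alpha$ becomes linear when the variables occurring in $B$ are frozen.

**Theorem 1.1.** *Let $n\ge1$ and let $\Delta\subset\mathbb N_0^n\setminus\{0\}$ be finite. The following are equivalent:*

1. $\sup_{P\in\mathcal V_\Delta}\|S_P\|_{\rm prod}<\infty$;
2. $\sup_{P\in\mathcal V_\Delta}\|S_P\|_{\rm rect}<\infty$;
3. *$\Delta$ satisfies (1.1) and has no linear pair.*

*If $n\ge3$, they are also equivalent to (1.2) holding uniformly over $\mathcal V_\Delta$, for any one fixed $\gamma$.*

For $n=2$, the absence of linear pairs is the condition found in [BLRW]. In higher dimensions several monomials can act together. For example, $\{(2,0,0),(0,2,0),(2,2,1)\}$ has a linear pair, although no proper subset does.

Theorem 1.1 comes from a sharp estimate for individual phases. Put
$$\lambda_j(P)=\max\big(\{0\}\cup\{\lfloor\log_2|c_\alpha|\rfloor:\alpha\in\Delta_P,\ \alpha_j\ge1\}\big).$$
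For $p\in\mathbb Z^n$ let $P_p(y)=P(2^p\circ y)$, where $2^p\circ y=(2^{p_j}y_j)_j$. Define
$$F(p)=\lambda(P_p)-p\in\mathbb Z^n,\qquad \mathcal N(P)=\sup_{k\in\mathbb Z^n}\#F^{-1}(k).$$
Where $|y_j|\sim2^{p_j}$, the kernel oscillates at frequencies about $2^{F_j(p)}$. So $\mathcal N(P)$ is the largest number of dyadic regions sharing one dyadic frequency.

**Theorem 1.2.** *The following hold with constants depending only on $n$ and $d$.*

1. *For every $P$, $\ \|S_P\|_{L^2\to L^2}+\mathcal N(P)\lesssim\|S_P\|_{\rm rect}$.*
2. *If $\Delta_P$ satisfies (1.1), then $\|S_P\|_{\rm prod}\sim\|S_P\|_{\rm rect}\sim\mathcal N(P)$.*
3. *If $n=2$, then $\|S_P\|_{\rm prod}\sim\|S_P\|_{\rm rect}\sim\|S_P\|_{L^2\to L^2}+\mathcal N(P)$ for every $P$.*

Finiteness of $\mathcal N(P)$ can be read from $\Delta_P$ (Lemma 3.2). For instance, $st^2+t^4$ gives an unbounded operator on $H^1_{\rm prod}$, while $st^2+t^4+s^2t^4$ gives a bounded one.

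The formula in part 3 is false for $n=3$ (Proposition 2.3). Nevertheless, rectangular atoms always decide boundedness.

**Theorem 1.3.** *For every $n$ and every real polynomial $P$, we have $\|S_P\|_{\rm prod}<\infty$ if and only if $\|S_P\|_{\rm rect}<\infty$.*

This last result is qualitative. When $n\ge3$ and (1.1) fails, we do not obtain a comparison of the two norms that is uniform in the coefficients.

**Notation.** Constants depend only on $n$ and $d$ unless stated otherwise. We write $[n]=\{1,\dots,n\}$, $|z|=\sum|z_j|$ and $x_U=(x_j)_{j\in U}$. The indicator vector of $U$ is $\mathbf 1_U$, and $\mathbf 1=\mathbf 1_{[n]}$. Inequalities and positive parts of vectors are taken coordinatewise. The space $\mathbb R^\emptyset$ is a point of unit mass.

Fix an even $\chi\in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$, and put $\phi(s)=\chi(s)-\chi(2s)$. Fix an even $\varphi\ge0$ in $C_c^\infty([-\frac12,\frac12])$ with integral $1$, and put $\theta=\varphi'$. Then $\hat\theta(\xi)=\int\theta(s)e^{-is\xi}ds\ne0$ for $0<|\xi|\le2$. Write $\theta_l(s)=2^l\theta(2^ls)$, similarly $\varphi_l$, and
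$$\psi_p(y)=\prod_j\frac{\phi(2^{-p_j}y_j)}{y_j},\qquad\Theta_k(x)=\prod_j\theta_{k_j}(x_j).$$
We use the same notation on $\mathbb R^U$, and $*_U$ denotes convolution in $x_U$. Each $\Theta_k$ is a fixed multiple of a rectangular atom, so
$$\|T\|_*:=\sup_k\|T\Theta_k\|_1\lesssim\|T\|_{\rm rect}.$$

Let $\|Q\|$ be the sum of the absolute values of the coefficients of $Q$, so that $2^{\lambda_j(Q)}\sim1+\|\partial_jQ\|$. We use the standard van der Corput and sublevel set estimates (see [SW, §2]). There is $\delta=\delta(n,d)\in(0,1)$ such that, for real $Q\neq0$ of degree at most $d$ and $b$ supported in $[-4,4]^n$,
$$\Big|\int e^{iQ}b\Big|\lesssim\|b\|_{C^1}\|Q-Q(0)\|^{-\delta},\tag{1.3}$$
$$|\{x\in[-4,4]^n:|Q(x)|\le\tau\|Q\|\}|\lesssim\tau^\delta.\tag{1.4}$$

## 2. Failure of the bounds without the parity condition

We start with a form of a classical logarithmic divergence (compare [F1]).

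**Lemma 2.1.** *Let $a,b$ be positive odd integers. For $\tau\ge1$, uniformly for $g$ in bounded subsets of $C_c^\infty(\mathbb R^2)$,*
$$\mathrm{p.v.}\iint e^{i\tau s^at^b}g(s,t)\frac{ds\,dt}{st}=\frac{2\pi i}{ab}\,g(0,0)\log\tau+O(1).$$

*Proof.* The cosine sees only the part of $g$ odd in both variables. That part is $O(|st|)$ and contributes $O(1)$. The sine sees only the part $g_e$ even in both variables. Put
$$\Sigma(z)=\int_0^z\int_0^w\frac{\sin u}u\,du\,\frac{dw}w=\frac\pi2\log^+z+O(1).$$
Two integrations by parts turn the sine term into
$$\frac{4i}{ab}\int_0^\infty\!\!\int_0^\infty\Sigma(\tau s^at^b)\,\partial_s\partial_tg_e\,ds\,dt.$$
Now use $\Sigma(\tau s^at^b)=\frac\pi2\log\tau+O(1+|\log s|+|\log t|)$. ∎

**Proposition 2.2.** *If $\Delta$ violates (1.1), then $\|S_P\|_{\rm rect}$ is unbounded on $\mathcal V_\Delta$. If also $n\ge3$, then (1.2) is not uniform for any $\gamma$.*

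*Proof.* Suppose $\alpha\in\Delta$ has $\alpha_1,\alpha_2$ odd, and take $P=\tau y^\alpha$. Let $|x_1|,|x_2|\le1$, and $x_j\in[\gamma+1,\gamma+2]$ for $j\ge3$. Lemma 2.1 gives
$$S_P\Theta_0(x)=\frac{2\pi i\log\tau}{\alpha_1\alpha_2}\,\theta(x_1)\theta(x_2)\prod_{j\ge3}\int\theta(x_j-y)\frac{dy}y+O_\gamma(1).$$
The last integrals equal $-\int\varphi(x_j-y)y^{-2}dy\ne0$. Let $\tau\to\infty$. ∎

**Proposition 2.3.** *For $P=y_1^6+y_2^6+y_3^2+y_1^3y_2^3y_3^2$, the operator $S_P$ is bounded on $L^2(\mathbb R^3)$ and $\mathcal N(P)<\infty$, but $\|S_P\|_{\rm rect}=\infty$.*

*Proof.* No exponent equals $1$, so $\mathcal N(P)<\infty$ by Lemma 3.2 below.

Fix $\xi$ with nonzero coordinates, and put $m_p=\int e^{i(P(y)-\xi\cdot y)}\psi_p(y)dy$. Let $s\ge0$ be the least integer such that:

- $p_j\le s$ and $2^{p_j}|\xi_j|\le2^s$ for all $j$;
- either $\min_j2^{p_j}|\xi_j|\ge2^{-s}$, or $3p_1+3p_2+2p_3\ge-s$.

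Suppose $s\ge1$. If the first condition fails for $s-1$, then (1.3) gives $|m_p|\lesssim2^{-\delta s}$. If the second fails, we delete the mixed monomial and one term $\xi_jy_j$, at a cost $O(2^{-s})$. The integrand is then odd in $y_j$. Each $s$ occurs for $O((1+s)^3)$ values of $p$. Hence $\sum_p|m_p|\lesssim1$, and $S_P$ is bounded on $L^2$.

Now let $l$ be large, $|x_1|,|x_2|\le1$ and $2^{l-1}\le x_3\le2^l$. By Lemma 2.1,
$$S_P\Theta_{(0,0,l)}(x)=\frac{2\pi i}9\log(4^l)\,\theta(x_1)\theta(x_2)\,\frac{e^{ix_3^2}}{x_3}\,\hat\theta(2^{1-l}x_3)+O(2^{-l}).$$
Its $L^1$ norm is therefore at least $cl-C$. ∎

## 3. Truncated operators and some preliminaries

Following [BLRW], we allow arbitrary dyadic truncations. Put $K_p=e^{iP}\psi_p$. For $\mathcal F\subset\mathbb Z^n$, let $T_{\mathcal F}$ be convolution with the tempered distribution $\sum_{p\in\mathcal F}K_p$. Thus $S_P=T_{\mathbb Z^n}$. The upper bound in Theorem 1.2(2) will be proved for all $T_{\mathcal F}$, uniformly in $\mathcal F$.

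**Lemma 3.1.** *If $f\in C_c^\infty$, then $\sum_p\|K_p*f\|_2<\infty$. The multiplier of $T_{\mathcal F}$ is a function, and $\|T_{\mathcal F}\|_{L^2\to L^2}\lesssim\|T_{\mathcal F}\|_*$.*

*Proof.* Let $M=\max_jp_j^+$ and $m=\max_j(-p_j)^+$. With constants depending on $P$ and $f$,
$$\|K_p*f\|_\infty\lesssim2^{-M},\qquad\|K_p*f\|_1\lesssim\min(1,2^{dM-m}).$$
For the second bound, suppose $p_j=-m<0$. Setting $y_j=0$ in $P$ changes the phase by $O(2^{dM-m})$ and leaves a kernel with mean zero in $y_j$.

Thus $\|K_p*f\|_2^2\lesssim2^{-M/2-m/(2d)}$, and the series converges. It follows that the multiplier $\mathfrak m$ lies in $L^2_{\rm loc}$. Finally, $|\mathfrak m\hat\Theta_k|\le\|T_{\mathcal F}\|_*$ for every $k$. ∎

Let $\mathcal S_0$ consist of the $f$ with $\hat f\in C_c^\infty((\mathbb R\setminus\{0\})^n)$. Put $\hat\Phi_k(\xi)=\prod_j\phi(2^{-k_j}\xi_j)\hat\theta(2^{-k_j}\xi_j)^{-2}$ and $f_k=\Phi_k*f$, so that
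$$f=\sum_k\Theta_k*\Theta_k*f_k.\tag{3.1}$$
A dyadic rectangle $R$ has *generation* $k(R)=k$ if its sides have lengths $2^{-k_j}$.

We need two standard facts. First, $\mathcal S_0$ is dense in $H^1\cap L^2$ for the sum of the two norms. Second,
$$\|\mathcal Gf\|_1\lesssim\|f\|_{H^1},\qquad\mathcal Gf=\Big(\sum_R\sup_R|f_{k(R)}|^2\,1_R\Big)^{1/2}.\tag{3.2}$$
This is the Littlewood–Paley characterisation of $H^1$ (see [GS], [CF2], [CS]), combined with the maximal inequalities of Peetre and Fefferman–Stein.

To prove $\|T_{\mathcal F}\|_{\rm prod}\lesssim C_0$ it suffices to prove
$$\|T_{\mathcal F}f\|_1\le C_0\|f\|_{H^1}\qquad(f\in\mathcal S_0).\tag{3.3}$$
Indeed, testing on $\Phi_k$ shows that the multiplier is bounded. So (3.3) extends to $H^1\cap L^2$, and $T_{\mathcal F}$ commutes with each $H_J$.

We next examine $\mathcal N(P)$. Write $\ell_\alpha(p)=\lfloor\log_2|c_\alpha|\rfloor+\alpha\cdot p$ for $\alpha\in\Delta_P$, and $\ell_0=0$.

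**Lemma 3.2.**

1. *If $\Delta$ has no linear pair, then $\mathcal N(P)\le(\#\Delta+1)!$ on $\mathcal V_\Delta$. Otherwise $\mathcal N$ is unbounded on $\mathcal V_\Delta$.*
2. *$\mathcal N(P)=\infty$ if and only if there are $u\in\mathbb R^n$ and $\alpha\in\Delta_P$ such that the numbers $\beta\cdot u$, $\beta\in\Delta_P\cup\{0\}$, are distinct, $\alpha\cdot u>0$, and $(\alpha,\{\beta\in\Delta_P:\beta\cdot u>\alpha\cdot u\})$ is a linear pair.*

*Proof.* Fix a total order $\prec$ on $\Delta_P\cup\{0\}$. Consider the $p$ for which $\ell_\alpha(p)$ is nonincreasing along this order. Let $\alpha(j)$ be the first element that either equals $0$ or has positive $j$th entry. For these $p$,
$$F_j(p)=\ell_{\alpha(j)}(p)-p_j.$$
Group the indices $j$ according to $\alpha(j)$. The matrix of this affine map is then block triangular, and each diagonal block is a matrix with equal rows minus the identity. With $B_\alpha=\{\beta:\beta\prec\alpha\}$, its determinant is
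$$\pm\prod_{\alpha\prec0}\Big(1-\sum_{j\notin\operatorname{supp}B_\alpha}\alpha_j\Big).\tag{3.4}$$
If there is no linear pair, $F$ is injective on the set belonging to each order. This gives the upper bound.

If $(\alpha,\{\beta^1,\dots,\beta^r\})$ is a linear pair, take $P=2^My^\alpha+\sum_{m=1}^r2^{(m+1)M}y^{\beta^m}$. A single order, independent of $M$, applies throughout $|p|<M/(2d)$, and (3.4) vanishes for it. So $F$ is constant there along a fixed nonzero integer vector, and $\mathcal N(P)\gtrsim M$.

For part 2, replacing every nonzero $c_\alpha$ by $1$ changes $F$ by a bounded amount. This does not affect finiteness of $\mathcal N$. Now $F$ is linear on the closure of each of the finitely many open cones where the $\beta\cdot u$ are strictly ordered. If all these linear maps are invertible, $\mathcal N<\infty$. If one is singular, its cone contains arbitrarily long lattice progressions on which $F$ is constant. Apply (3.4). ∎

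The following local estimate is our substitute for decay in (1.2). Its $T^*T$ step is adapted from [BLRW, Proposition 3.3]. Put $\sigma=\delta/16$, and let $L^2_\sigma$ be the Sobolev space of order $\sigma$.

**Lemma 3.3.** *Let $v\in\mathbb N_0^n$ have support $U$, let $Q$ be a real polynomial in $x_U$ of degree at most $d$, and put $s=\max_j|v_j-\lambda_j(Q)|$. Let $t\in\mathbb N_0^n$, $t\le v$. Whenever $t_j\ge1$ and $\lambda_j(Q)>0$, assume that the maximum defining $\lambda_j(Q)$ is attained by a monomial of degree at least two.*

*If $A$ is supported in $[-3,3]^n$, and $g$ in a rectangle $\rho$ with sides $2^{t_j-v_j}$, then $\mu=(e^{iQ}A)*_U\Theta_{v_U}$ satisfies*
$$\|\mu*g\|_2\lesssim2^{-\varepsilon(s+|t|)}\|A\|_{L^2_\sigma}|\rho|^{1/2}\|g\|_2$$
*for some $\varepsilon=\varepsilon(n,d)>0$.*

*Proof.* Write $\lambda=\lambda(Q)$. We always have
$$\|\mu*g\|_2\le\|\mu\|_2|\rho|^{1/2}\|g\|_2.\tag{3.5}$$
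First replace $A$ by a function $b$ supported in $[-4,4]^n$ with $\|b\|_{C^1}\le1$.

*Decay in $s$.* Suppose $s=|v_j-\lambda_j|>0$. If $v_j>\lambda_j$, then
$$\|\mu\|_1\lesssim2^{-v_j}\|\partial_j(e^{iQ}b)\|_1\lesssim2^{-s}.$$
If $v_j<\lambda_j$, put $\tau=2^{-s/3}$, $b_1=b\,\chi(2^{-\lambda_j}\partial_jQ/\tau)$ and $b_2=(b-b_1)/(i\partial_jQ)$. Then
$$e^{iQ}b=e^{iQ}b_1+\partial_j(e^{iQ}b_2)-e^{iQ}\partial_jb_2.$$
Here $\|b_1\|_1\lesssim\tau^\delta$ by (1.4), and $|b_2|+|\partial_jb_2|\lesssim2^{-\lambda_j}\tau^{-2}$. Moving the middle derivative onto $\Theta_{v_U}$ gives $\|\mu\|_1\lesssim\tau^\delta+2^{-s}\tau^{-2}$. Since $\|\mu\|_\infty\lesssim1$, in all cases $\|\mu\|_2\lesssim2^{-\delta s/6}$.

*Decay in $t$.* Suppose $t_j=\max_mt_m>2s$. Then $\lambda_j\ge t_j-s>0$. So $Q$ has a term $q_\alpha x^\alpha$ with $\alpha_j\ge1$, $|\alpha|\ge2$ and $|q_\alpha|\ge2^{\lambda_j}$. Consider
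$$\Gamma(h)=\int e^{i(Q(y+h)-Q(y))}b(y+h)\overline{b(y)}\,dy,$$
which is supported in $[-8,8]^n$. We have $Q(\cdot+h)-Q=M_h(h\cdot\nabla Q)$, where $M_h=\sum_{m\ge0}(h\cdot\nabla)^m/(m+1)!$. On polynomials of degree at most $d$ modulo constants, $M_h$ is unipotent, and its inverse is bounded uniformly for these $h$.

The coefficient of the nonconstant monomial $y^{\alpha-e_j}$ in $h\cdot\nabla Q$ is $\alpha_jq_\alpha(h_j+L(h))$, where $L$ does not depend on $h_j$. Hence (1.3) gives
$$|\Gamma(h)|\lesssim\big(2^{\lambda_j}|h_j+L(h)|\big)^{-\delta}.$$
By Schur's test, integrating first in the $j$th variable,
$$\|\mu*g\|_2^2\lesssim\|(e^{iQ}b)*g\|_2^2\lesssim2^{-\delta(\lambda_j+t_j-v_j)}|\rho|\,\|g\|_2^2\le2^{-\delta t_j/2}|\rho|\,\|g\|_2^2.$$
Together with (3.5), these two estimates give a factor $2^{-\varepsilon_0(s+|t|)}\|b\|_{C^1}$ for smooth amplitudes, with some $\varepsilon_0>0$.

For general $A$, let $b$ be a mollification of $A$ at scale $r\le1$. Then $\|b\|_{C^1}\lesssim r^{-n-1}\|A\|_2$ and $\|A-b\|_2\lesssim r^\sigma\|A\|_{L^2_\sigma}$. Use (3.5) for $A-b$, and choose $r^{n+2}=2^{-\varepsilon_0(s+|t|)}$. ∎

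## 4. Proof of Theorem 1.2 – preparation for the upper bounds

The next criterion passes from local $L^2$ estimates on rectangles to product $H^1$.

**Proposition 4.1.** *Let $Z\subset[n]$, $\varepsilon>0$ and $N\ge1$. Let $\Lambda\subset\mathbb Z^n\times\mathbb N_0^n$ be a finite set of pairs $(k,v)$ on which $k_Z$ is constant. For $(k,v)\in\Lambda$, let $\mu_{k,v}\in L^1$ be supported where $|x_j|\le3\cdot2^{v_j-k_j}$ for all $j$. Assume:*

*(a) If $t\in\mathbb N_0^n$, $t\le v$, $t_Z=0$, and $g$ is supported in a rectangle with sides $2^{t_j-k_j}$, then*
$$\|\mu_{k,v}*g\|_2\le2^{-\varepsilon|t|}\,2^{(|t|-|v|)/2}\|g\|_2.$$

*(b) Given $W\subset[n]$, $\kappa\in\mathbb Z^W$ and $L\ge1$, there are at most $NL^n$ vectors $v$ such that $v_j\le L$ for all $j\notin W$, and $(k,v)\in\Lambda$ for some $k$ with $k_W=\kappa$.*

*Then, for $f\in\mathcal S_0$,*
$$\Big\|\sum_{(k,v)\in\Lambda}\Theta_k*\mu_{k,v}*f_k\Big\|_1\le C_{n,\varepsilon}N\|f\|_{H^1}.$$

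Step 1 below is the decomposition of Chang and Fefferman [CF1]. Step 3 is a packing estimate of Journé–Pipher type [J], [P]. The use of $L^2$ orthogonality in only some of the variables, in Step 4, is in the spirit of [CS].

*Proof.* Constants may depend on $\varepsilon$.

**Step 1: reduction to one set.** Put $g_R=f_{k(R)}1_R$ and $O_\nu=\{\mathcal Gf>2^\nu\}$. Each $R$ with $g_R\ne0$ belongs to exactly one family
$$\mathcal R_\nu=\{R:|R\cap O_\nu|>|R|/2\ge|R\cap O_{\nu+1}|\}.$$
By the strong maximal theorem, $\Omega_\nu=\bigcup_{R\in\mathcal R_\nu}R$ has measure $O(|O_\nu|)$. Also
$$\sum_{R\in\mathcal R_\nu}\|g_R\|_2^2\le2\int_{\Omega_\nu\setminus O_{\nu+1}}(\mathcal Gf)^2\lesssim2^{2\nu}|O_\nu|.$$
In view of (3.2), it suffices to prove
$$\Big\|\sum_{(R,v)}\Theta_{k(R)}*\mu_{k(R),v}*g_R\Big\|_1\lesssim N|\Omega|^{1/2}\Big(\sum_R\|g_R\|_2^2\Big)^{1/2}.\tag{4.1}$$
Here $R$ runs through a finite family of dyadic rectangles contained in a set $\Omega$ of finite measure, and $(k(R),v)\in\Lambda$.

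**Step 2: enlarging the rectangles.** Write $\operatorname{den}(\rho)=|\rho\cap\Omega|/|\rho|$. Let $R^t$ be the dyadic ancestor of $R$ of generation $k(R)-t$. Put $\eta=\varepsilon/2$, and fix an integer $b$ with $\eta b\ge n+1$.

For each pair $(R,v)$, choose $t$ to maximise
$$2^{\eta|t|}\operatorname{den}(R^t)\quad\text{subject to}\quad0\le t\le v,\ \ t_Z=0.$$
Put $J=\{j\notin Z:t_j+b\le v_j\}$. Since $\operatorname{den}(R)=1$, maximality gives
$$\operatorname{den}(R^t)\ge2^{-\eta|t|},\qquad\operatorname{den}(R^{t+b\mathbf 1_{J'}})\le2^{-n-1}\operatorname{den}(R^t)\quad(\emptyset\ne J'\subset J).\tag{4.2}$$

Restrict to the pairs with given $t$ and $J$, and put $W=J\cup Z$. For $j\notin W$ we have $v_j<t_j+b$. By (b), these pairs split into at most $N(|t|+b)^n$ subfamilies, in each of which $v$ is determined by $k(R)_W$. We will bound the contribution of one subfamily by
$$C\,2^{-\varepsilon|t|/2}|\Omega|^{1/2}\Big(\sum_R\|g_R\|_2^2\Big)^{1/2}.\tag{4.3}$$
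Summing over the subfamilies, $J$ and $t$ then gives (4.1).

**Step 3: packing.** For a dyadic rectangle $I\subset\mathbb R^W$, let $\mathcal R_I$ consist of the $R$ in the subfamily for which $R^t=I\times I'$ with some $I'\subset\mathbb R^{W^c}$. Let $E_I$ be the union of these $I'$. We claim that
$$\sum_I|I|\,|E_I|\lesssim2^{2\eta|t|}|\Omega|.\tag{4.4}$$

Let $\mathbb E^j_l$ denote averaging in $x_j$ over dyadic intervals of length $2^{-l}$. The generations $m\in\mathbb Z^W$ of the relevant $I$ all have the same $m_Z$. For such $m$ put
$$u_m=\prod_{j\in J}\big(\mathbb E^j_{m_j}-\mathbb E^j_{m_j-b}\big)\prod_{j\in Z}\mathbb E^j_{m_j}\,1_\Omega.$$
Orthogonality of martingale differences gives $\sum_m\|u_m\|_2^2\le b^n|\Omega|$.

If $I$ has generation $m$, then on $I\times\mathbb R^{W^c}$ the function $u_m$ depends only on $x_{W^c}$. Call it $u_I$. When $R\in\mathcal R_I$ and $R^t=I\times I'$, (4.2) gives
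$$\frac1{|I'|}\int_{I'}u_I=\sum_{J'\subset J}(-1)^{\#J'}\operatorname{den}(R^{t+b\mathbf 1_{J'}})\ge2^{-\eta|t|-1}.$$
The $L^2$ bound for the strong maximal function now yields $|E_I|\lesssim2^{2\eta|t|}\|u_I\|_2^2$. Multiplying by $|I|$ and summing proves (4.4).

**Step 4: summation.** All $R\in\mathcal R_I$ have the same $k(R)_W$, and hence the same $v$. Let $h_I$ be their contribution to (4.1). The term belonging to $R$ is supported in $8R^v$. Outside $W$, the sides of $R^v$ and $R^t$ are comparable. So the strong maximal theorem gives
$$|\operatorname{supp}h_I|\lesssim2^{|v|-|t|}|I|\,|E_I|.$$

Since $\sum_k|\hat\Theta_k|^2\lesssim1$, Plancherel's theorem gives
$$\|h_I\|_2^2\lesssim\sum_k\Big\|\mu_{k,v}*\sum_{R\in\mathcal R_I,\ k(R)=k}g_R\Big\|_2^2.$$
For fixed $k$, group the inner sum according to $R^t=I\times I'$. After convolution, the groups are supported in the sets $\mathbb R^W\times CI'$, which have bounded overlap. Applying (a) to each group,
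$$\|h_I\|_2^2\lesssim2^{-2\varepsilon|t|}2^{|t|-|v|}\sum_{R\in\mathcal R_I}\|g_R\|_2^2.$$
Therefore
$$\|h_I\|_1\lesssim2^{-\varepsilon|t|}(|I|\,|E_I|)^{1/2}\Big(\sum_{R\in\mathcal R_I}\|g_R\|_2^2\Big)^{1/2}.$$
Cauchy–Schwarz in $I$ and (4.4) give (4.3). ∎

## 5. Proof of Theorem 1.2 – the lower bound

The following compactness lemma is used here and again in Section 7.

**Lemma 5.1.** *Let $\emptyset\ne U\subset[n]$, and let $Q_\nu$ be real polynomials in $x_U$ of degree at most $d$. Let $G_\nu\to G$ in $L^1(\mathbb R^n)$, let $m_\nu\to\infty$ be integers, and put $l_\nu=(\lambda_j(Q_\nu)+m_\nu)_{j\in U}$. Suppose that either*

*(a) $U=[n]$, $O=(1,2)^n$, and $G=\mathcal K$ on $O$; or*

*(b) $O=\mathbb R^n$, and $G\ne0$ has compact support.*

*Then $2^{m_\nu\#U}(e^{iQ_\nu}G_\nu)*_U\Theta_{l_\nu}$ does not tend to zero in $L^1(O)$.*

*Proof.* Suppose it does. The operators
$$X_j^\nu=2^{-\lambda_j(Q_\nu)}(\partial_j+i\partial_jQ_\nu),\qquad j\in U,$$
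commute with each other. Along a subsequence their coefficients converge. The limits $X_j=\epsilon_j\partial_j+iq_j$ commute, and $(\epsilon_j,q_j)\ne(0,0)$ because $2^{\lambda_j(Q)}\sim1+\|\partial_jQ\|$.

Put $\tilde G_\nu=e^{-iQ_\nu}\big[(e^{iQ_\nu}G_\nu)*_U\bigotimes_{j\in U}\varphi_{l_{\nu,j}}\big]$. On bounded sets, $Q_\nu$ varies by $O(2^{-m_\nu})$ across the support of this mollifier. Hence $\tilde G_\nu\to G$ in $L^1_{\rm loc}$. The function in the statement equals $e^{iQ_\nu}\big(\prod_jX_j^\nu\big)\tilde G_\nu$. So $\big(\prod_jX_j\big)G=0$ in $O$, in the sense of distributions.

In case (a), first apply the $X_j$ with $q_j=0$. They send $\mathcal K$ to a nonzero Laurent monomial. Each remaining $X_j$ is injective on Laurent polynomials, as one sees from the terms of highest degree. This is a contradiction.

In case (b), first apply the $X_j$ with $\epsilon_j=0$. They multiply $G$ by a nonzero polynomial. Each remaining $X_j$ has the form $\epsilon_je^{-iq}\partial_je^{iq}$ for a polynomial $q$, and so is injective on compactly supported distributions. This is again a contradiction. ∎

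**Proposition 5.2.** *For every $P$ and $\gamma\ge2$, the best constant in (1.2) is at least $c_\gamma\mathcal N(P)$, where $c_\gamma>0$ depends only on $n,d,\gamma$.*

*Proof.* Apply Lemma 5.1(a) with $G_\nu=\mathcal K1_{[1/2,3]^n}$. Arguing by contradiction, we obtain $c>0$ and $m_0\ge0$ such that
$$\|S_Q\Theta_{\lambda(Q)+m\mathbf 1}\|_{L^1(O)}\ge c2^{-nm}$$
for all $m\ge m_0$ and all real $Q$ of degree at most $d$.

Fix $m\ge m_0$ with $2^m\ge\gamma$. If $F(p)=k$, take $Q=P_p$ and rescale to obtain
$$\int_{2^p\circ O}|S_P\Theta_{k+m\mathbf 1}|\ge c2^{-nm}.$$
The sets $2^p\circ O$ are disjoint. Since $p\ge-k$, they lie outside the $\gamma$-dilate of the rectangle $\prod_j[-2^{-k_j-m-1},2^{-k_j-m-1}]$, which supports $\Theta_{k+m\mathbf 1}$. Sum over $p\in F^{-1}(k)$. ∎

Together with Lemma 3.1, this proves Theorem 1.2(1).

## 6. Proof of Theorems 1.1 and 1.2 – the conclusion

Decompose
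$$T_{\mathcal F}\Theta_k=\sum_{v\in\mathbb N_0^n}\mu_{k,v},\qquad\mu_{k,v}=\sum_{p\in\mathcal F,\ (p+k)^+=v}K_p*\Theta_k.$$
The series converge absolutely in $L^2$ by Lemma 3.1. Each $\mu_{k,v}$ has the support required in Proposition 4.1.

For a partition $[n]=U\cup D$, let $P^U$ be $P$ with $y_D$ set to zero. For $z\in\mathbb Z^n$ define the *amplitude*
$$A_{D,z}=\sum_{r\in\mathbb Z^D,\ r\le0,\ z+r\in\mathcal F}\big(e^{i(P_z-P^U_z)}\psi_r\big)*_D\Theta_0,\tag{6.1}$$
where $r$ is extended by zero on $U$. It is supported in $[-3,3]^n$. If $U=\operatorname{supp}v$ and $z=v-k$, then rescaling gives
$$2^{z_1+\dots+z_n}\mu_{k,v}(2^z\circ\cdot)=(e^{iP_z^U}A_{D,z})*_U\Theta_{v_U}.\tag{6.2}$$
Put
$$\mathcal A_0=\sup_z\|A_{[n],z}\|_2,\qquad\mathcal A_1=\sup_{D\ne[n]}\,\sup_z\|A_{D,z}\|_{L^2_\sigma}.$$

**Proposition 6.1.** *For all $P$ and $\mathcal F$, $\ \|T_{\mathcal F}\|_{\rm prod}\lesssim\mathcal A_0+\mathcal A_1\mathcal N(P)$.*

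*Proof.* By (3.1), (3.3) and Fatou's lemma, it suffices to bound finite sums of the terms $\Theta_k*\mu_{k,v}*f_k$ in $L^1$. The terms with $v=0$ contribute $O(\mathcal A_0\|f\|_{H^1})$, by (3.5) and Proposition 4.1 with $Z=\emptyset$.

For $v\ne0$, with $U$ and $z$ as in (6.2), put $s(k,v)=\max_j|v_j-\lambda_j(P^U_z)|$. Consider the terms with $s(k,v)=s$. Put
$$Z(k)=\{j:e_j\in\Delta_P,\ |k_j-\ell_{e_j}(0)|\le s\}.$$
These terms split into at most $(2s+2)^n$ classes $\Lambda$ on which $Z=Z(k)$ and $k_Z$ are constant.

We check (a) on one class. If $j\in U$ and $\lambda_j(P_z^U)$ is attained by the linear monomial, then it equals $\ell_{e_j}(0)+v_j-k_j$, so $j\in Z$. Thus Lemma 3.3 applies whenever $t_Z=0$. By (6.2), hypothesis (a) holds for $\mu_{k,v}/(C\mathcal A_12^{-\varepsilon s})$.

Next we check (b). Fix $W,\kappa,L$, and consider the relevant $(k,v)$ with a given $V=W\cap\operatorname{supp}v$. A monomial of $P^U$ which is not in $P^V$ involves some $j\in U\setminus W$. For it, $\ell_\alpha(z)\le v_j+s\le L+s$. Consequently
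$$|\lambda_j(P^V_z)-v_j|\le L+2s\qquad(j\in V).$$
Define $p_j=v_j-\kappa_j$ for $j\in V$, and $p_j=-M$ otherwise. Since $\Lambda$ is finite, one large $M$ ensures $\lambda(P_p)=\lambda(P_z^V)$ for all these pairs. Then
$$|F_j(p)-\kappa_j|\le L+2s\quad(j\in V),\qquad F_j(p)=M\quad(j\notin V).$$
So $v_V$ takes at most $(2L+4s+1)^{\#V}\mathcal N(P)$ values. The other coordinates of $v$ lie in $[0,L]$. Hence (b) holds with $N=C(1+s)^n\mathcal N(P)$.

Apply Proposition 4.1, and use $\sum_s(1+s)^{2n}2^{-\varepsilon s}<\infty$. ∎

To estimate the amplitudes, put $\Delta_D=\{\alpha\in\Delta_P:\alpha_D\ne0\}$ and $\tilde c_\alpha=2^{-\ell_\alpha(0)}c_\alpha$. Thus $1\le|\tilde c_\alpha|<2$. For $w=((w_\alpha),r)\in\mathbb Z^{\Delta_D}\times\mathbb Z^D$ with $r\le0$, define
$$a_w(x)=\psi_0(x_U)\int_{\mathbb R^D}\exp\Big(i\sum_{\alpha\in\Delta_D}\tilde c_\alpha2^{w_\alpha}x_U^{\alpha_U}y^{\alpha_D}\Big)\psi_0(y)\,\Theta_0(x_D-2^r\circ y)\,dy.$$
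The $r$th term of (6.1) is $a_{w(z,r)}$, where $w(z,r)=((\ell_\alpha(z+r))_\alpha,r)$.

**Lemma 6.2.** *Let $h=\max(0,\max_\alpha w_\alpha)$. Then*
$$\|a_w\|_2\lesssim2^{-\delta h/4},\qquad\|a_w\|_2\lesssim2^{r_j}+\sum_{\alpha:\ \alpha_j\text{ odd}}2^{w_\alpha}\quad(j\in D).\tag{6.3}$$
*If $a$ is one of the $a_w$, or a difference of two of them, then $\|a\|_{L^2_\sigma}\lesssim\|a\|_2^{1/2}$.*

*Proof.* Clearly $|a_w|\lesssim1$ and $|\nabla a_w|\lesssim2^h$. Suppose $h=w_\alpha>0$. The coefficient of $y^{\alpha_D}$ in the phase is a polynomial in $x_U$ of norm at least $2^h$. By (1.4), its modulus is at least $2^{h/2}$ outside a set of measure $O(2^{-\delta h/2})$. Applying (1.3) off that set gives the first bound.

For the second, replace $\theta(x_j-2^{r_j}y_j)$ by $\theta(x_j)$ and delete the monomials odd in $y_j$. The error has the stated size, and the new integrand is odd in $y_j$.

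Finally, interpolation gives $\|a_w\|_{L^2_{2\sigma}}\lesssim2^{-(1-2\sigma)\delta h/4+2\sigma h}\le1$. Now use $\|a\|_{L^2_\sigma}^2\le\|a\|_2\|a\|_{L^2_{2\sigma}}$. ∎

**Lemma 6.3.** *If $\Delta_P$ satisfies (1.1), or if $\#D\le1$, then $\|A_{D,z}\|_{L^2_\sigma}\lesssim1$.*

*Proof.* For $w=w(z,r)$, let $s\ge0$ be the least integer such that:

- $w_\alpha\le s$ for every $\alpha\in\Delta_D$;
- for each $j\in D$, either $r_j\ge-s$, or $w_\alpha\ge-s$ for some $\alpha$ with $\alpha_j$ odd.

By minimality and Lemma 6.2, $\|a_w\|_{L^2_\sigma}\lesssim2^{-\delta s/8}$.

For each $j\in D$ we can choose an affine function $L_j$ with $|L_j(r)|\le s$. It is either $r_j$, or $\ell_\alpha(z+r)$ with $\alpha_j$ odd. There are $O(1)$ possible systems $(L_j)_{j\in D}$. Under either hypothesis, the matrix of each system is congruent to the identity modulo $2$, so it is invertible. Hence each $s$ occurs for $O((1+s)^n)$ values of $r$. Sum over $s$. ∎

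**Proof of Theorem 1.2.** Only the upper bounds remain. Under (1.1), Lemma 6.3 gives $\mathcal A_0+\mathcal A_1\lesssim1$. Since $\mathcal N(P)\ge1$, Proposition 6.1 gives $\|T_{\mathcal F}\|_{\rm prod}\lesssim\mathcal N(P)$.

If $n=2$, Lemma 6.3 gives $\mathcal A_1\lesssim1$ for every $P$. For $\mathcal F=\mathbb Z^n$, in any dimension, $A_{[n],z}=(\chi^{\otimes n}e^{iP_z}\mathcal K)*\Theta_0$. Multiplying a kernel by $\chi^{\otimes n}$ convolves its multiplier with a fixed integrable function. Hence
$$\mathcal A_0\lesssim\|S_P\|_{L^2\to L^2}.\tag{6.4}$$
Part 3 follows from Proposition 6.1. ∎

**Proof of Theorem 1.1.** Theorem 1.2(2) and Lemma 3.2 give $3\Rightarrow1$. Clearly $1\Rightarrow2$, and statement 2 implies the uniform bound (1.2). That bound excludes linear pairs, by Proposition 5.2 and Lemma 3.2. By Proposition 2.2, condition (1.1) follows from statement 2, and also from the uniform bound (1.2) when $n\ge3$. ∎

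## 7. Proof of Theorem 1.3

In this section $\mathcal F=\mathbb Z^n$, the polynomial $P$ is fixed with $\|S_P\|_{\rm rect}<\infty$, and constants may depend on $P$. By Theorem 1.2(1) and (6.4), $\mathcal N(P)$ and $\mathcal A_0$ are finite. By Proposition 6.1, it remains to show that $\sup_z\|A_{D,z}\|_{L^2_\sigma}<\infty$ for each $D\ne[n]$. Fix such a $D$, with complement $U$.

The hypothesis first gives a weak bound.

**Lemma 7.1.** *For all $z\in\mathbb Z^n$ and $l\in\mathbb Z^U$, $\ \|(e^{iP^U_z}A_{D,z})*_U\Theta_l\|_1\lesssim\|S_P\|_*$.*

*Proof.* Put $K=e^{iP_z}\mathcal K$ and $\zeta=\bigotimes_j\zeta_j$, where $\zeta_j=\phi$ on $U$ and $\zeta_j=\chi$ on $D$. Extend $l$ by zero on $D$. The function to be estimated is $(\zeta K)*\Theta_l$.

Since $\hat K\in L^\infty$, we have $K=\sum_k\Theta_k*h_k$ as distributions, where $h_k=\Phi_k*\Theta_k*K$. By dilation invariance, $\|h_k\|_1\lesssim\|S_P\|_*$.

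On $L^1(\mathbb R)$, the operator $h\mapsto\theta_{l_j}*(\zeta_j\cdot(\theta_{k_j}*h))$ has norm $O(2^{-|k_j|}+2^{-|k_j-l_j|})$. For $k_j\le0$, use $\|\theta_{k_j}\|_\infty\lesssim2^{k_j}$. For $k_j>0$, commute $\zeta_j$ with convolution by $\theta_{k_j}$, at a cost $O(2^{-k_j})$, and use $\|\theta_{l_j}*\theta_{k_j}\|_1\lesssim2^{-|k_j-l_j|}$. Apply this in each variable and sum over $k$. ∎

To turn this into a norm bound we use the polyhedral structure of the sum (6.1). Call a map $Y$ from $\mathbb Z^n$ to a Banach space *tame* if it is a finite sum
$$Y(z)=\sum_\beta z^\beta Y_\beta(\omega z)$$
of the following kind. The matrix $\omega$ is an integer $M\times n$ matrix, and each $Y_\beta$ is defined on $(\mathbb Z\cup\{\pm\infty\})^M$. There are $C,c>0$ such that, for every $T\ge1$,
$$\|Y_\beta(h)-Y_\beta(h')\|\le C2^{-cT}\tag{7.1}$$
whenever, in each coordinate, $h$ and $h'$ are equal, or both at least $T$, or both at most $-T$.

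**Lemma 7.2.** *If $Y$ is tame and unbounded, there is a sequence $z_\nu$ such that $\|Y(z_\nu)\|\to\infty$ and $Y(z_\nu)/\|Y(z_\nu)\|$ converges in norm.*

*Proof.* We use induction on $n$, the case $n=0$ being vacuous. Choose $z_\nu$ with $\|Y(z_\nu)\|\to\infty$ and $z_\nu/|z_\nu|\to e$. Define a tame map $Y'$ by replacing $(\omega z)_j$ by $\pm\infty$ whenever $\pm(\omega e)_j>0$. By (7.1), $Y(z_\nu)-Y'(z_\nu)\to0$. So $Y'$ is unbounded.

Since $\omega$ is an integer matrix, there is a primitive $e'\in\mathbb Z^n$ such that the coordinates of $\omega e'$ and $\omega e$ have the same signs, zeros included. For fixed $z$, the map $t\mapsto Y'(z+te')$ is a polynomial. By (7.1),
$$Y(z+te')-Y'(z+te')\to0\qquad(t\to+\infty).$$
If this polynomial is nonconstant for some $z$, then $z+\nu e'$ is the required sequence.

Otherwise $Y'$ is invariant under translation by $e'$, and each of its values is a limit of values of $Y$. Its restriction to a lattice complementary to $\mathbb Ze'$ is tame and unbounded. Induction gives a sequence for $Y'$, and approximation gives one for $Y$. ∎

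We need the following result on lattice points ([St]; see [W, Theorem 1.10], applied in each orthant).

*Consider finitely many linear inequalities with integer coefficients in integer variables $(r,u)$. Suppose the number of solutions $r$ is finite for each $u$. Then there are an integer $q\ge1$ and finitely many integer affine forms in $u$ such that this number is a polynomial in $u$ on each set where $u\bmod q$ and the signs of the forms are prescribed.*

**Lemma 7.3.** *There is $q\ge1$ such that, for each $z_0$, the map $z'\mapsto A_{D,z_0+qz'}\in L^2_\sigma$ is the sum of a tame map and a bounded map.*

*Proof.* Let $\tilde A(z)$ be the part of (6.1) with $r_j\ge-2d|z|$ for all $j$. In an omitted term, let $r_j=-m$ be the smallest coordinate. Then $\ell_\alpha(z+r)\le C-m/2$ whenever $\alpha_j\ge1$. By Lemma 6.2 the term has $L^2_\sigma$ norm $O(2^{-m/4})$. Thus $A_{D,z}-\tilde A(z)$ is bounded.

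Put $a_w=0$ if some $r_j>0$, and form the mixed differences
$$b_w=\sum_I(-1)^{\#I}a_{w+\mathbf 1_I},$$
where $I$ runs over all sets of coordinates of $w$. We claim that
$$\|b_w\|_{L^2_\sigma}\lesssim2^{-c|w|}.\tag{7.2}$$
Take a coordinate of $w$ of largest modulus $m\ge1$. If it is positive, each term either vanishes or is controlled by the first bound in (6.3). If it is negative, pair the terms that differ only in that coordinate. By the mean value theorem, each such difference is $O(2^{-m})$ pointwise. In both cases the last assertion of Lemma 6.2 gives (7.2).

Since $a_w\to0$ as the largest coordinate of $w$ tends to $+\infty$, telescoping gives $a_w=\sum_{w'\ge w}b_{w'}$. Therefore
$$\tilde A(z)=\sum_w\Pi(z,w)\,b_w,\qquad\Pi(z,w)=\#\{r\in\mathbb Z^D:-2d|z|\le r_j\le0,\ w(z,r)\le w\}.$$
On each orthant in $z$, the lattice point theorem applies to $\Pi$. So, for a suitable $q$,
$$\Pi(z_0+qz',w)=\sum_\beta(z')^\beta\,\pi_\beta\big(w,\operatorname{sgn}(\omega z'+\omega'(w))\big).$$
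Here the sum is finite, $\omega$ is an integer matrix, $\omega'$ is affine, and $|\pi_\beta(w,\cdot)|\lesssim(1+|w|)^C$. Put
$$Y_\beta(h)=\sum_w\pi_\beta\big(w,\operatorname{sgn}(h+\omega'(w))\big)\,b_w.$$
For $h,h'$ as in (7.1), the terms with $|w|\le c'T-C'$ coincide. The remaining terms are controlled by (7.2). Hence (7.1) holds. ∎

**Proof of Theorem 1.3.** Suppose $A_{D,z}$ is unbounded in $L^2_\sigma$. By Lemmas 7.2 and 7.3, there are $z_\nu$ such that $M_\nu=\|A_{D,z_\nu}\|_{L^2_\sigma}\to\infty$ and
$$G_\nu=A_{D,z_\nu}/M_\nu\to G\ne0\quad\text{in }L^2_\sigma.$$
All these functions are supported in $[-3,3]^n$, so they also converge in $L^1$.

Put $Q_\nu=P^U_{z_\nu}$, and choose $m_\nu\to\infty$ so slowly that $2^{nm_\nu}/M_\nu\to0$. With $l_\nu$ as in Lemma 5.1, Lemma 7.1 gives
$$2^{m_\nu\#U}\|(e^{iQ_\nu}G_\nu)*_U\Theta_{l_\nu}\|_1\to0.$$
This contradicts Lemma 5.1(b). Hence $\mathcal A_1<\infty$, and $\|S_P\|_{\rm prod}<\infty$. The converse follows from $\|S_P\|_{\rm rect}\lesssim\|S_P\|_{\rm prod}$. ∎

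## References

[ACP] H. Al-Qassem, L. Cheng, Y. Pan, *Sharp bounds for oscillatory singular integrals on Hardy spaces*, Studia Math. 238 (2017).

[BLRW] O. Bakas, E. Latorre, D. C. Rincón Martínez, J. Wright, *A class of multiparameter oscillatory singular integral operators: endpoint Hardy space bounds*, Rev. Mat. Iberoam. 36 (2020); arXiv:1803.01046.

[Ca] L. Carleson, *A counterexample for measures bounded on $H^p$ for the bi-disc*, Mittag-Leffler Report 7 (1974).

[CC] S. Chanillo, M. Christ, *Weak (1,1) bounds for oscillatory singular integrals*, Duke Math. J. 55 (1987).

[CF1] S.-Y. A. Chang, R. Fefferman, *A continuous version of duality of $H^1$ with BMO on the bidisc*, Ann. of Math. 112 (1980).

[CF2] S.-Y. A. Chang, R. Fefferman, *Some recent developments in Fourier analysis and $H^p$-theory on product domains*, Bull. Amer. Math. Soc. 12 (1985).

[Ch] J. Cheng, *A class of multi-parameter Fourier integral operators: endpoint Hardy space bounds*, arXiv:2401.13482.

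[CS] A. Carbery, A. Seeger, *$H^p$- and $L^p$-variants of multiparameter Calderón–Zygmund theory*, Trans. Amer. Math. Soc. 334 (1992).

[CWW1] A. Carbery, S. Wainger, J. Wright, *Double Hilbert transforms along polynomial surfaces in $\mathbb R^3$*, Duke Math. J. 101 (2000).

[CWW2] A. Carbery, S. Wainger, J. Wright, *Triple Hilbert transforms along polynomial surfaces in $\mathbb R^4$*, Rev. Mat. Iberoam. 25 (2009).

[F1] C. Fefferman, *On the divergence of multiple Fourier series*, Bull. Amer. Math. Soc. 77 (1971).

[F2] R. Fefferman, *Calderón–Zygmund theory for product domains: $H^p$ spaces*, Proc. Nat. Acad. Sci. USA 83 (1986).

[GS] R. Gundy, E. M. Stein, *$H^p$ theory for the poly-disc*, Proc. Nat. Acad. Sci. USA 76 (1979).

[HP] Y. Hu, Y. Pan, *Boundedness of oscillatory singular integrals on Hardy spaces*, Ark. Mat. 30 (1992).

[J] J.-L. Journé, *A covering lemma for product spaces*, Proc. Amer. Math. Soc. 96 (1986).

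[K] J. Kim, *Multiple Hilbert transform associated with polynomials*, arXiv:1302.1654.

[P] J. Pipher, *Journé's covering lemma and its extension to higher dimensions*, Duke Math. J. 53 (1986).

[RS1] F. Ricci, E. M. Stein, *Harmonic analysis on nilpotent groups and singular integrals I*, J. Funct. Anal. 73 (1987).

[RS2] F. Ricci, E. M. Stein, *Multiparameter singular integrals and maximal functions*, Ann. Inst. Fourier 42 (1992).

[St] B. Sturmfels, *On vector partition functions*, J. Combin. Theory Ser. A 72 (1995).

[SW] E. M. Stein, S. Wainger, *Oscillatory integrals related to Carleson's theorem*, Math. Res. Lett. 8 (2001).

[W] K. Woods, *Presburger arithmetic, rational generating functions, and quasi-polynomials*, J. Symb. Log. 80 (2015); arXiv:1211.0020.
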